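\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ct}{\tilde c}
\newcommand{\Vb}{\bar V}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\Large\bf A simpler proof of the Dong--Zhang theorem on rational vertex
operator algebras with central charges less than 1}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Zhang proved that a simple, rational, $C_2$-cofinite vertex operator
algebra with $c=\ct<1$ is a finite extension of a Virasoro minimal model
$L(c_{p,q},0)$. We derive this from Zhu's modular invariance theorem and the
Kac determinant formula by elementary arguments. The Feigin--Fuchs structure
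theory and Wang's rationality theorem, on which the earlier proofs rest, are
replaced by a count of graded dimensions and a two-term recurrence.
\end{abstract}

\section{Introduction}

The classification of rational vertex operator algebras is out of reach in
general, but it becomes tractable when the effective central charge $\ct$ is
small. The basic examples are the simple Virasoro vertex operator algebras
$L(c_{p,q},0)$, where $c_{p,q}=1-6(p-q)^2/pq$ and $1<p<q$ are coprime. Let $V$
be a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type, and
let $U$ be the subalgebra generated by its Virasoro vector. Dong and Zhang
\cite[Theorem 3.5]{DZ} proved that if $c=\ct<1$, then $U$ is one of these
examples and $V$ is a finite direct sum of irreducible $U$-modules. We give a
simpler proof of their theorem. It needs only $\ct<1$, as does Mason's version
for strongly regular algebras \cite[Theorem 7]{M}.

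The earlier arguments have two steps. The first shows that $V$ grows too
slowly to contain the universal Virasoro vertex operator algebra $\Vb(c,0)$.
In \cite{DZ} this uses the Knopp--Mason bound for vector-valued modular forms
\cite{KM}, the growth of the partition function and the nonnegativity of $\ct$
\cite{DM}. The shortest version we know is obtained from Arakawa, van Ekeren
and Moreau \cite[Section 2]{AEM}, and uses the transformation laws of the
characters and of the eta function. The second step quotes two much harder
results. One is the Feigin--Fuchs description of the submodules of Verma
modules \cite{FF}, which identifies $U$. The other is Wang's theorem that
$L(c_{p,q},0)$ is rational \cite{W}, which decomposes $V$. Ridout and Wood
\cite{RW} shortened the proof of the latter by means of screening operators
and Jack polynomials.

We keep the comparison of growth, an idea going back to Cardy \cite{C}, and
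reduce it to $\sum k^{-2}=\pi^2/6$. A reader who grants \cite{FF} and \cite{W}
therefore needs only the few lines proving Lemmas \ref{upper} and
\ref{relation}. This by itself is a small saving over \cite{AEM}. The main
simplification is that neither \cite{FF} nor \cite{W} is needed, and the rest
of the paper replaces them by two direct arguments.

First, every nonzero submodule of $\Vb(c,0)$ is asymptotically as large as
$\Vb(c,0)$ itself, and the Kac determinant leaves room for only one such term
in the Jantzen filtration. This proves that $c=c_{p,q}$ and that $U$ is simple.
Second, the highest weights occurring in $V$ come from roots of a nonzero
polynomial. A recurrence shows that a root which could obstruct complete
reducibility would produce infinitely many more.

Several ingredients are borrowed. The determinant of the vacuum module was
computed by Gorelik and Kac \cite{GK1}, who also use Jantzen sums to study
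vacuum modules of length two \cite{GK2}. Comparing sizes of submodules is the
classical way to show that a Verma module has a simple socle. The polynomial
is Wang's, and we evaluate it in a Fock space as in \cite{RW}. The recurrence
is a form of the second order equation of \cite{BPZ}, and using that equation
to shift a weight is Teschner's device \cite{T}. We have not seen these
ingredients combined as in Lemmas \ref{simple} and \ref{weights}.

Like \cite{DZ}, we do not list the extensions that occur. For $q=p+1$ see
\cite{DL}.

\section{Rational vertex operator algebras}

In this section we fix notation and record the one consequence of modular
invariance that we use. Throughout, $V=\bigoplus_{n\ge0}V_n$ is a simple,
rational, $C_2$-cofinite vertex operator algebra of central charge $c$ with
$V_0=\C\mathbf 1$. For a space $M$ graded by finite dimensional eigenspaces
$M_h$ of $L_0$, put
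$$Z_M(z)=\sum_h(\dim M_h)z^h.$$

We quote the following from \cite{Z} and \cite{DLM}. There are finitely many
irreducible $V$-modules $M^1=V,M^2,\dots,M^k$. Their lowest weights
$\la_1=0,\la_2,\dots,\la_k$ are rational, and so is $c$. The characters
$$\chi_j(\tau)=z^{-c/24}Z_{M^j}(z),\qquad z=e^{2\pi i\tau},$$
converge on the upper half plane, and $\chi_1(\tau)=\sum_jS_j\chi_j(-1/\tau)$
for some constants $S_j$. The effective central charge is
$\ct=c-24\min_j\la_j$. In particular $c\le\ct$.

\begin{lem}\label{upper}
As $t\to0^+$ we have $Z_V(e^{-t})=O(e^{\pi^2\ct/6t})$.
\end{lem}

\begin{proof}
Take $\tau=it/2\pi$. Then $\chi_j(-1/\tau)$ is a convergent series in
$e^{-4\pi^2/t}$ with lowest exponent $\la_j-c/24\ge-\ct/24$, so it is
$O(e^{\pi^2\ct/6t})$. The same bound follows for $\chi_1(\tau)$, and
$z^{-c/24}\to1$.
\end{proof}

\section{Vertex operator algebras with $\ct<1$}

From now on assume $\ct<1$. Then $c<1$, so there is a unique real $\ka>1$ with
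$c=1-6(\ka-1)^2/\ka$. For positive integers $r,s$ set
$$h_{r,s}=\frac{(r\ka-s)^2-(\ka-1)^2}{4\ka}.$$
Let $V(c,h)$ be the Verma module for the Virasoro algebra with highest weight
vector $v$, and let $L(c,h)$ be its irreducible quotient. Let $\Vb=\Vb(c,0)$ be
the quotient of $V(c,0)$ by the submodule generated by $L_{-1}v$. It is free of
rank one over the enveloping algebra of $\bigoplus_{n\ge2}\C L_{-n}$. Hence
$$Z_{\Vb}(z)=\prod_{n\ge2}(1-z^n)^{-1}=(1-z)\sum_{n\ge0}P(n)z^n,$$
where $P$ is the partition function, taken to be $0$ at negative integers.
These modules carry a symmetric bilinear form with $(v,v)=1$ which is
contravariant, meaning that $L_n$ is adjoint to $L_{-n}$. Gram determinants are
taken in the bases of monomials $L_{-n_1}\cdots L_{-n_l}v$ with
$n_1\ge\dots\ge n_l$.

We use three textbook facts.

\begin{prop}\label{facts}
(i) {\rm\cite{FZ}, \cite[Section 6.1]{LL}} $\Vb$ is a vertex operator algebra,
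and it maps onto the Virasoro subalgebra of any vertex operator algebra of
central charge $c$. A Virasoro module of central charge $c$ with weights
bounded below is a $\Vb$-module in a unique way.

(ii) {\rm(Kac; see \cite{KR})} The Gram determinant of $V(c,h)$ at level $n$ is
$$\det\nolimits_n(c,h)=K_n\prod_{r,s\ge1}(h-h_{r,s})^{P(n-rs)},$$
where $K_n\ne0$ depends only on $n$.

(iii) {\rm\cite[Chapter 5]{J}} Deform $V(c,h)$ by varying $h$, or $\Vb$ by
varying $\ka$, and suppose that no Gram determinant vanishes identically. Then
there are submodules $J^1\supset J^2\supset\cdots$ such that $J^1$ is the
unique maximal proper submodule, each $J^i/J^{i+1}$ has a nondegenerate
contravariant form, and at each level the dimensions of the $J^i$ add up to the
order of vanishing of the Gram determinant.
\end{prop}

By (i) we may write $U=\Vb/I$ for a proper submodule $I$.

\begin{lem}\label{relation}
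$I\ne0$.
\end{lem}

\begin{proof}
Otherwise $Z_V\ge Z_{\Vb}$ on $(0,1)$. Since $-\log(1-e^{-x})$ is decreasing,
$$t\log Z_V(e^{-t})\ge-t\sum_{n\ge2}\log(1-e^{-nt})
\ge-\int_{2t}^\infty\log(1-e^{-x})\,dx=\sum_{k\ge1}\frac{e^{-2kt}}{k^2}.$$
Letting $t\to0^+$ and using Lemma \ref{upper} gives $\pi^2\ct/6\ge\pi^2/6$, a
contradiction.
\end{proof}

The theorem now follows if one quotes \cite{FF} and \cite{W}. We proceed
without them, and first identify $U$.

\begin{lem}\label{simple}
We have $\ka=q/p$ with $1<p<q$ coprime, so that $c=c_{p,q}$. Moreover
$U=L(c_{p,q},0)$, and the lowest weight of $I$ is $N=(p-1)(q-1)$.
\end{lem}

\begin{proof}
We begin with the Gram determinant $D_n$ of $\Vb_n$. The basis of $V(c,h)$ at
level $n$ consists of the monomials without $L_{-1}$, which give the basis of
$\Vb_n$, and the $P(n-1)$ monomials $uL_{-1}v$. Every Gram entry involving one
of the latter is divisible by $h$. The vector $L_{-1}v$ has weight $h+1$ and
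norm $2h$, and $L_1L_{-1}v=2hv$. So commuting the operators gives
$$(uL_{-1}v,u'L_{-1}v)=2h\,(uv,u'v)_{V(c,1)}+O(h^2).$$
Divide the last $P(n-1)$ columns by $2h$ and put $h=0$. The matrix becomes
block triangular with determinant $D_n\det_{n-1}(c,1)$. As $h_{1,1}=0$, Kac's
formula shows that, up to a nonzero constant and as functions of $\ka$,
$$D_n=\prod_{(r,s)\ne(1,1)}h_{r,s}^{P(n-rs)}\Big/
\prod_{r,s}(h_{r,s}-1)^{P(n-1-rs)}.$$
Here
\begin{align*}
4\ka h_{r,s}&=\big((r-1)\ka-(s-1)\big)\big((r+1)\ka-(s+1)\big),\\
4\ka(h_{r,s}-1)&=\big((r-1)\ka-(s+1)\big)\big((r+1)\ka-(s-1)\big).
\end{align*}
Leaving $h_{1,1}$ aside, the zeros of these functions in $\ka>1$ are simple and
rational. Since $I\ne0$, some $D_n$ vanishes. Thus $\ka=q/p$ with $1\le p<q$
coprime. At this value $h_{r,s}=0$ exactly for $(r,s)=(mp\pm1,mq\pm1)$, and
$h_{r,s}=1$ exactly for $(r,s)=(mp\pm1,mq\mp1)$. In both cases $m\ge1$, and
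when $p=1$ the two pairs with $r=0$ must be omitted. Proposition
\ref{facts}(iii) applied to $\Vb$ therefore gives
\begin{equation}\label{sum}
\sum_{i\ge1}\frac{Z_{J^i}(z)}{Z_{\Vb}(z)}=\frac{R(z)}{1-z},
\end{equation}
where
$$R(z)=\sum_{m\in\Z\setminus\{0\}}
\big(z^{(mp+1)(mq+1)}-z^{(mp+1)(mq-1)+1}\big)-\delta_{p,1}(1-z).$$

Now let $z\to1^-$ in \eqref{sum}. Restoring the term $m=0$ and completing
squares, with $\alpha_\pm=(q\pm p)/2pq$, we get
$$R(z)=(1-\delta_{p,1})(1-z)+z^{-(p-q)^2/4pq}
\sum_{m\in\Z}\big(z^{pq(m+\alpha_+)^2}-z^{pq(m+\alpha_-)^2}\big).$$
By Poisson summation,
$\sum_me^{-t(m+\alpha)^2}=\sqrt{\pi/t}\,(1+O(e^{-\pi^2/t}))$ for real $\alpha$
as $t\to0^+$. So the last sum is $o(1-z)$, and the right side of \eqref{sum}
tends to $1-\delta_{p,1}$.

On the other hand, a submodule $X\subset\Vb$ with $X_n\ne0$ satisfies
$z^nZ_{\Vb}\le Z_X\le Z_{\Vb}$, because an enveloping algebra has no zero
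divisors. Hence
\begin{equation}\label{full}
Z_X(z)/Z_{\Vb}(z)\to1\quad\text{for every nonzero submodule }X\subset\Vb.
\end{equation}
As $J^1\supset I\ne0$, it follows that $p>1$ and $J^2=0$. So $J^1$ has a
nondegenerate contravariant form. The orthogonal complement $I^\perp$ of $I$ in
$J^1$ is a submodule with $Z_I+Z_{I^\perp}=Z_{J^1}\le Z_{\Vb}$, and
\eqref{full} forces $I^\perp=0$. Thus $I=J^1$ and $U=L(c,0)$. By \eqref{sum},
the lowest weight of $I$ is the lowest exponent in $R$, which is $(p-1)(q-1)$.
\end{proof}

Next we restrict the modules that can occur in $V$. Let $H$ be the set of $h$
such that $L(c,h)$ is a Virasoro subquotient of $V$.

\begin{lem}\label{weights}
The set $H$ is finite and contains none of the numbers $h_{r,s}+rs$ with
$r,s\ge1$.
\end{lem}

\begin{proof}
Choose $0\ne w\in I_N$. Then $L_nw=0$ for $n\ge1$. Let
$F=\C[x_1,x_2,\dots]$ be the Heisenberg vertex algebra with $a_{-n}=x_n$ and
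$a_n=2\ka\partial_n$ for $n\ge1$, where $\partial_n=n\,\partial/\partial x_n$.
It has the Virasoro vector $\omega=(x_1^2-2(\ka-1)x_2)/4\ka$ of central charge
$c$, for which $L_0=\sum_kx_k\partial_k$ and
\begin{equation}\label{Ln}
L_n=\sum_{k\ge1}x_k\partial_{n+k}+\ka\sum_{k=1}^{n-1}\partial_k\partial_{n-k}
+(\ka-1)(n+1)\partial_n\qquad(n\ge1).
\end{equation}
The map $\Vb\to F$ is injective. Indeed, for $n\ge2$ the operator $4\ka L_{-n}$
is multiplication by $\sum_{k=1}^{n-1}x_kx_{n-k}$ plus terms raising the
polynomial degree by at most one. These quadratics are algebraically
independent, since each involves a variable absent from the earlier ones. So we
may regard $w$ as a nonzero polynomial. Put
$$f(\la)=w(\la,\la,\dots).$$

Write $w=x_1^du+(\text{lower powers of }x_1)$ with
$0\ne u\in\C[x_2,x_3,\dots]$. By \eqref{Ln}, the coefficient of $x_1^{d+1}$ in
$L_nw$ is $\partial_{n+1}u$. Hence $u$ is constant and $x_1^N$ occurs in $w$.
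All other monomials of weight $N$ have smaller degree, so $f\ne0$.

The weight-preserving mode of $w$ acts on a highest weight vector by a scalar
depending only on its weight $h$. This scalar is zero for $h\in H$, because
$w\in I$. We compute it on the top vector of the Fock module with $a_0=-\la$.
There only $a_0$ contributes to a normally ordered product, and each factor
$x_n$ contributes $(-1)^n\la$. The scalar is thus $(-1)^Nf(\la)$, and the
weight is $h(\la)=\la(\la-2\ka+2)/4\ka$. So $f(\la)=0$ whenever $h(\la)\in H$,
and $H$ is finite. Since
$$h_{r,s}+rs=h(\la_{r,s}),\qquad\la_{r,s}=(r+1)\ka+s-1,$$
it remains to show that $f(\la_{r,s})\ne0$.

We interpolate between $f(\la)$ and $f(\la+1)$ by
$$g(y)=w(\la+y,\la+y^2,\la+y^3,\dots)=\sum_{j\ge0}g_j(\la)y^j.$$
Let $w_m$ and $w_{k,l}$ be the values of $\partial_mw$ and
$\partial_k\partial_lw$ at the same point, and let $\theta=y\,d/dy$. The chain
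rule and $L_0w=Nw$ give
$$\theta g=\sum y^mw_m,\quad
\theta^2g=\sum my^mw_m+\sum y^{k+l}w_{k,l},\quad
Ng=\la\sum w_m+\theta g.$$
Evaluating $\sum_{n\ge1}y^nL_nw=0$ by \eqref{Ln}, we find
\begin{align*}
0&=\la\sum\frac{y-y^m}{1-y}\,w_m+\sum(\ka m+\ka-2)y^mw_m
+\ka\sum y^{k+l}w_{k,l}\\
&=\frac{y(N-\theta)g-\la\theta g}{1-y}+\ka\theta^2g+(\ka-2)\theta g.
\end{align*}
Multiply by $1-y$ and take the coefficient of $y^j$:
\begin{equation}\label{rec}
j\big((j+1)\ka-2-\la\big)\,g_j=\big((j-1)(j\ka-1)-N\big)\,g_{j-1}
\qquad(j\ge1).
\end{equation}
The right side vanishes for $j=p$, so the polynomials $g_j$ are zero for all
$j\ge p$. At $\la=\la_{r,s}$ the coefficient on the left is
$j((j-r)q/p-s-1)$. It is nonzero for $1\le j<p$, since $j-r$ is then not a
positive multiple of $p$.

Suppose that $f(\la_{r,s})=0$. As $g_0=f$, \eqref{rec} shows that every $g_j$
vanishes at $\la_{r,s}$. Setting $y=1$ gives
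$f(\la_{r,s+1})=f(\la_{r,s}+1)=0$. Repeating this yields infinitely many roots
of $f$, a contradiction.
\end{proof}

Recall that $V$ is an \emph{extension} of a vertex operator algebra if it
contains that algebra as a subalgebra with the same Virasoro vector. We can now
prove the main result, whose case $c=\ct$ is the theorem of Dong and Zhang.

\begin{thm}\label{main}
Let $V$ be a simple, rational, $C_2$-cofinite vertex operator algebra of CFT
type with $\ct<1$. Then there are coprime integers $1<p<q$ such that $V$ is an
extension of $L(c_{p,q},0)$ and is a finite direct sum of irreducible
$L(c_{p,q},0)$-modules.
\end{thm}

\begin{proof}
By Lemma \ref{simple}, it is enough to show that $V$ is a finite direct sum of
irreducible Virasoro modules. Note that the graded dimension of a module with
weights bounded below determines the multiplicities of its irreducible
subquotients. For the filtration of $V(c,h)$, parts (ii) and (iii) of
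Proposition \ref{facts} give
$$\sum_{i\ge1}Z_{J^i}=\sum_{r,s:\ h_{r,s}=h}Z_{V(c,h+rs)}.$$
So a subquotient $L(c,h')$ of the maximal submodule $J^1$ is also a subquotient
of some $V(c,h+rs)$ with $h=h_{r,s}$. By induction on $h'-h$, the weight $h'$
has the form $h_{r',s'}+r's'$. Hence $h'\notin H$ by Lemma \ref{weights}.

Let $X$ be a nonzero Virasoro submodule of $V$ and let $X'$ be its
contragredient. Since $Z_{X'}=Z_X$, the irreducible subquotients of both have
highest weights in $H$. By the previous paragraph, every highest weight
submodule of $X$ or $X'$ is irreducible. Choose $x\in X$ and $x'\in X'$ of
lowest weight with $\langle x',x\rangle=1$. They generate irreducible
submodules $A$ and $A'$, whose pairing is nonzero and therefore nondegenerate.
Thus $X=A\oplus(A')^\perp$.

Start with $X=V$ and repeat this with $(A')^\perp$ in place of $X$. Each step
lowers the finite number $\sum_{h\in H}\dim X_h$, so we reach $X=0$ after
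finitely many steps.
\end{proof}

We remark that $V=\C$ needs no separate treatment, as it is $L(c_{2,3},0)$. The
bound $\ct<1$ is sharp, since a rank one lattice vertex operator algebra has
$c=\ct=1$.

\end{document}
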